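# Uniqueness and stability of one-dimensional multicomponent droplets at arbitrary particle imbalance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the nodeless stationary states of one-dimensional attractive bosonic mixtures with the Lee-Huang-Yang correction. For every set of atom numbers, in a harmonic trap of any frequency $\Omega$ or in free space, we prove that there is exactly one such state up to symmetries. It is the nondegenerate ground state, and it is both spectrally and nonlinearly stable. In the trap, the lowest excitation is the dipole mode and every even excitation lies strictly above $\sqrt3\,\Omega$. For a mean-field stable mixture, the breathing frequency approaches this bound at large atom number, uniformly in the imbalance. The results cover the standard two-component equations as well as any number of equal-mass components with the complete Lee-Huang-Yang energy.

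## I. Introduction

Quantum droplets are self-bound states in which quantum fluctuations balance the mean-field interaction [1]. In one dimension (1D) the Lee-Huang-Yang (LHY) correction is attractive, and droplets are described by coupled extended Gross-Pitaevskii equations (eGPEs) [2,3]. When the component densities are locked, these reduce to one equation with an explicit solution and a well-studied spectrum [2,4].

Particle imbalance removes this reduction. Charalampidis and Mistakidis [5] computed trapped two-component states with population ratios 80:20 and 60:40 and found a droplet core surrounded by excess majority atoms. Their Bogoliubov-de Gennes (BdG) spectra were real along the computed branches, with a breathing frequency close to $\sqrt3\,\Omega$ at large atom number. Related work has treated multipole and double-flat-top states [6], unequal couplings [7], the complete LHY energy [8], spin excitations [9] and three components [10]. In these studies, stability is assessed numerically at selected parameters.

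Classical variational arguments give stability of the *set* of energy minimizers of equations of this type [11]. However, they do not show that a computed state is a minimizer, and they do not exclude competing, metastable or unstable nodeless states with the same atom numbers. The obstacle is that the energy is not convex in the densities.

Here we settle these questions for all atom numbers. We prove uniqueness (Theorem 1), spectral stability with a lower bound on all frequencies (Theorem 2), nonlinear stability (Theorem 3), and sharpness of the bound $\sqrt3\,\Omega$ (Theorem 4). To our knowledge, uniqueness and the frequency bounds were not previously known for imbalanced droplets, even with two components.

The proof labels each density level by the number of atoms lying above it. This parametrization is due to Delgadino, Yan and Yao [12], who used it for a single density in aggregation-diffusion equations. We show that it also makes the quantum kinetic energy and the coupled multicomponent LHY energy convex.

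Section II introduces the model. Section III treats the stationary states and their spectrum, and Sec. IV their dynamics. Section V summarizes. The appendices prove the auxiliary statements.

## II. Multicomponent Bose droplet

We consider $K\ge2$ components of equal mass, with densities $n_j=|\Psi_j|^2$, obeying

$$
i\partial_t\Psi_j=\Big[-\tfrac12\partial_x^2+V+F_j(n)\Big]\Psi_j,\qquad V=\tfrac12\Omega^2x^2,\quad\Omega\ge0. \tag{1}
$$

Subscripts on $F$ and $\Phi$ denote derivatives with respect to the densities. The energy density is

$$
F(n)=\tfrac12\sum_{j,k}A_{jk}n_jn_k-\Phi(n),\qquad \Phi=\frac{2}{3\pi}\operatorname{tr}S^{3/2},\qquad S=\sum_jn_j\,p_jp_j^{T}. \tag{2}
$$

The matrix $A$ is real and symmetric, and the vectors $p_j$ span $\mathbb R^r$. Throughout we assume

$$
A_{jk}\le0\quad(j\ne k),\qquad p_j\cdot p_k\ne0\quad\text{for all }j,k. \tag{3}
$$

Two models are included.

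**Model I** is that of Refs. [3,5]. It has $K=2$, $r=1$, $p_1=P^{1/2}$, $p_2=P^{-1/2}$ and

$$
A_{11}=P+G/P,\qquad A_{22}=1/P+GP,\qquad A_{12}=G-1 .
$$

Here $P=\sqrt{g_1/g_2}$, $G=2g(g+g_{12})/(g_1+g_2)^2$ and $g=\sqrt{g_1g_2}$. Condition (3) reads $G\le1$, which holds for every $g_{12}\le0$. The matrix $A$ is positive definite exactly when $G>0$.

**Model II** uses the complete LHY energy [2,8–10]. Here $A_{jk}=p_j\cdot p_k=g_{jk}$ is any positive semidefinite coupling matrix with $g_{jk}<0$ for $j\neq k$. The eigenvalues of $S$ are the nonzero squared sound velocities.

We work in the space $H=\{\psi\in H^1(\mathbb R;\mathbb C^K):\Omega x\psi\in L^2\}$. The atom numbers are $N_j=\int|\psi_j|^2$, with total $N$, and the energy is

$$
E[\psi]=\int\Big[\sum_j\big(\tfrac12|\psi_j'|^2+Vn_j\big)+F(n)\Big]dx=T+E_V+E_{\rm MF}-Z .
$$

The four terms are the kinetic, trap, mean-field and LHY energies, with $Z=\int\Phi$. The *symmetries* are the $K$ phase rotations, together with translations if $\Omega=0$. The letters $c,C$ denote positive constants.

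**Lemma 1.** *$F$ is $C^1$ for $n_j\ge0$ and smooth for $n_j>0$, and:*

- *(a) $F_{jk}<0$ for $j\ne k$;*
- *(b) each $F_j$ is a convex function of $n$;*
- *(c) $c|n|^{1/2}\le\Phi_j\le C|n|^{1/2}$, $\;0<\Phi_{jk}\le C(n_jn_k)^{-1/4}$, and $\sum_k\Phi_{jk}n_k=\Phi_j/2$.*

*The nonlinearity $f_j(\psi)=F_j(n)\psi_j$ is $C^1$ with $Df(0)=0$, and $E$ is $C^2$ on $H$.*

The proof is in Appendix A.

## III. Existence, uniqueness and stability of imbalanced droplets

### A. Droplet distributions

A stationary state $\Psi_j=u_je^{-i\mu_jt}$, $u\in H$, satisfies

$$
u_j''=W_ju_j,\qquad W_j=2\,[V+F_j(n)-\mu_j]. \tag{4}
$$

It is *nodeless* if no $u_j$ has a zero. The current of each component is constant and integrable, hence zero. A nodeless state therefore has constant phases, and we take $u_j>0$. We write

$$
b_j=-u_j'/u_j,\qquad \tau_j=\tfrac12u_j'^2,\qquad\text{so that}\qquad b_j'=b_j^2-W_j .
$$

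**Theorem 1.** *For every $\Omega\ge0$ and all $N_1,\dots,N_K>0$ there is exactly one nodeless stationary state with these atom numbers, up to symmetries. It is also, up to symmetries, the only minimizer of $E$ at these atom numbers.*

We first need the shape of an arbitrary nodeless state, which is established in Appendix B.

**Lemma 2.** *Let $u$ be a positive solution of Eq. (4). After a translation if $\Omega=0$, every $u_j$ is even, $u_j'<0$ for $x>0$, and $u_j''(0)<0$. For $x\ge1$ one has $c\le b_j\le Cx$. If $\Omega=0$, then every $\mu_j<0$.*

In particular $u$ decays at least exponentially. By Lemma 1(c), $W_j$, $W_j'$ and each $F_{jk}n_k'$ grow at most polynomially.

Fix such a solution, with $n_j=u_j^2$. Call $v\in H$ *admissible* if its components are positive and the densities $\rho_j=v_j^2$ are smooth and even, with

$$
\textstyle\int\rho_j=N_j,\qquad \rho_j'<0\ \text{ for }x>0,\qquad\rho_j''(0)<0 .
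$$

For $x>0$, define $y_j(x)$ by matching the numbers of atoms above the two levels:

$$
\int_0^{y_j}[\rho_j(s)-\rho_j(y_j)]\,ds=\int_0^x[n_j(s)-n_j(x)]\,ds. \tag{5}
$$

Each side increases strictly from $0$ to $N_j/2$, so $y_j$ is well defined and smooth. Dropping the index, set

$$
\sigma=\rho(y),\qquad\delta=\sigma-n,\qquad\alpha=\frac xy,\qquad\beta=\frac\sigma n,\qquad\gamma=\alpha-x\alpha'=\alpha^2y'>0 .
$$

Differentiating Eq. (5) gives

$$
y\sigma'=xn',\qquad\text{that is,}\qquad \sigma'=\alpha n',\quad \alpha-1=\delta'/n'. \tag{6}
$$

**Proposition 1.** *For every admissible $v$,*

$$
\frac{E[v]-E[u]}2\ge\sum_j\int_0^\infty\Big[\tau_jD_j+\frac{\Omega^2}{6}x^3|n_j'|\big(\alpha_j^{-2}+2\alpha_j-3\big)\Big]dx, \tag{7}
$$

*where*

$$
D=\frac{\alpha^4}{\beta\gamma}+\beta+\gamma+1-4\alpha .
$$

By the arithmetic-geometric mean inequality, both terms in Eq. (7) are nonnegative, and $D=0$ only at $\alpha=\beta=\gamma=1$.

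*Proof.* All integrals in this proof are over $(0,\infty)$.

We first check the endpoints. Near $x=0$ the two sides of Eq. (5) behave like $y^3$ and $x^3$, so $\alpha$ is bounded. Subtracting Eq. (5) from $N_j/2$ gives $y\sigma\le xn+\int_x^\infty n$. Hence $\sigma$ and $\delta$ decay exponentially, while $\alpha\le Cx$ for $x\ge1$. Consequently, the boundary terms in the integrations by parts below vanish.

*Kinetic energy.* Changing variables to $x$,

$$
\int\tfrac12v'^2=\int\frac{\sigma'^2}{8\sigma y'}\,dx=\int\tau\,\frac{\alpha^4}{\beta\gamma}\,dx .
$$

Therefore

$$
\int\tfrac12v'^2-\int\tau=\int\tau D+\int\tau\,[3(\alpha-1)+x\alpha']-\int\tau(\beta-1).
$$

We use $2\tau=-bn'/2$, $\tau'=Wn'/2$ and Eq. (6). Two integrations by parts give

$$
\int\tau[3(\alpha-1)+x\alpha']=\int(\alpha-1)(2\tau-x\tau')=-\tfrac12\int\delta'(b+xW)=\tfrac12\int\delta\,(b^2+xW').
$$

Since $\tau(\beta-1)=b^2\delta/2$, we obtain

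$$
\int\tfrac12v'^2-\int\tau=\int\tau D+\tfrac12\int x\,\delta\,W'. \tag{8}
$$

*Trap energy.* Integration by parts and Eq. (6) give

$$
\int V\rho=\frac{\Omega^2}6\int y^3|\sigma'|\,dx=\frac{\Omega^2}6\int x^3|n'|\,\alpha^{-2}dx .
$$

Using $|n'|(\alpha-1)=-\delta'$, it follows that

$$
\int V(\rho-n)=\frac{\Omega^2}6\int x^3|n'|(\alpha^{-2}+2\alpha-3)-\int x\,\delta\,V'. \tag{9}
$$

*Interaction energy.* Fix $s>0$, put $a=\rho(s)\in\mathbb R^K$, and let $\wedge$ denote the componentwise minimum. The path $x\mapsto\sigma(x)\wedge a$ runs from $a$ to $0$. Thus

$$
F(a)=\sum_j\int_{\{\sigma_j<a_j\}}F_j(\sigma\wedge a)\,|\sigma_j'|\,dx\;\ge\;\sum_j\int_{\{\sigma_j<a_j\}}F_j(\sigma)\,|\sigma_j'|\,dx .
$$

The inequality holds by Lemma 1(a), since passing from $\sigma$ to $\sigma\wedge a$ keeps the $j$th entry and can only lower the others. This step is in the spirit of Lorentz's rearrangement inequality [13].

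The condition $\sigma_j(x)<\rho_j(s)$ means $s<y_j(x)$. Integrating over $s$ and using Eq. (6),

$$
\int F(\rho)\ge\sum_j\int F_j(\sigma)\,x|n_j'|\,dx .
$$

Fubini's theorem applies because $F_j(\sigma)$ is bounded and $\int x|n_j'|=N_j/2$. For $v=u$ the two sides are equal, by integration by parts. Lemma 1(b) gives $F_j(\sigma)-F_j(n)\ge\sum_kF_{jk}(n)\delta_k$, so

$$
\int[F(\rho)-F(n)]\ge-\sum_k\int x\,\delta_k\,[F_k(n)]'. \tag{10}
$$

Now add Eq. (10) to Eqs. (8) and (9), summed over the components. The terms linear in $\delta_j$ cancel because $W_j'/2=V'+[F_j(n)]'$. What remains is Eq. (7). ∎

*Proof of Theorem 1.* Appendix C shows that a minimizer exists and that every minimizer is a nodeless stationary state. Let $u$ and $v$ be two positive solutions with the same atom numbers, centered at the origin. Their chemical potentials may differ.

By Lemma 2, each is admissible with respect to the other, so Eq. (7) gives $E[v]=E[u]$. Then $D_j\equiv0$, which forces $y_j=x$ and $\sigma_j=n_j$. Hence $v=u$. ∎

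From now on, $u$ denotes this centered positive state.

### B. Bound states and the trapped gas

Reference [5] distinguishes bound states from a trapped gas by the sign of $\mu_t=\mu_1+\mu_2$. For $\Omega=0$, Theorem 1 and Lemma 2 give a self-bound state with every $\mu_j<0$ at any imbalance. Within Eq. (1), a positive $\mu_t$ is therefore caused by the trap.

Conversely, take Model I with $g_1=g_2$, $G>0$ and $\Omega>0$, and let $n_t=\sum_jn_j$. Since $u_j''(0)<0$, Eq. (4) gives

$$
\mu_t>2G\,n_t(0)-\tfrac2\pi\sqrt{n_t(0)} .
$$

Appendix D shows that $n_t(0)\ge cN^{2/3}$ for large $N$. Thus $\mu_t\to+\infty$ as $N\to\infty$. For equal intracomponent couplings, the gas regime is eventually reached at every imbalance and every attraction with $G>0$.

### C. Excitation spectrum

Write $\Psi_j=e^{-i\mu_jt}(u_j+\varphi_j+i\chi_j)$. Linearization gives $\partial_t\varphi=L_-\chi$ and $\partial_t\chi=-L_+\varphi$, where

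$$
L_-=\operatorname{diag}\big(-\tfrac12\partial_x^2+\tfrac12W_j\big),\qquad (L_+)_{jk}=(L_-)_{jk}+2u_jF_{jk}u_k .
$$

A BdG mode is a solution proportional to $e^{-i\omega t}$.

The ground-state representation $\langle\chi,L_-\chi\rangle=\frac12\sum_j\int n_j|(\chi_j/u_j)'|^2$ shows that $L_-\ge0$. Its kernel consists of the $K$ phase modes. Zero is an isolated eigenvalue, because either $\Omega>0$ or all $\mu_j<0$.

Call $\varphi\in H$ *number conserving* if $\int u_j\varphi_j=0$ for every $j$. For such $\varphi$, define

$$
M_j(x)=2\int_{-\infty}^xu_j\varphi_j,\qquad I[\varphi]=\sum_j\int\frac{|M_j|^2}{n_j}=2\langle\varphi,L_-^{-1}\varphi\rangle . \tag{11}
$$

The last equality holds because $L_-\chi=\varphi$ integrates to $n_j(\chi_j/u_j)'=-M_j$. Neither $I$ nor $L_+$ couples even and odd functions.

**Proposition 2.** *Let $\varphi\ne0$ be number conserving.*

- *(i) If $\varphi$ is even, then $2\langle\varphi,L_+\varphi\rangle>3\Omega^2I[\varphi]$.*
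- *(ii) If $\varphi$ is odd, then $2\langle\varphi,L_+\varphi\rangle\ge\Omega^2I[\varphi]$, with equality only for $\varphi\propto u'$.*

*Proof.* It suffices to consider real $\varphi$.

(i) First let $\varphi$ be smooth and compactly supported. By Lemma 2, the densities $\rho_j=n_j+2\epsilon u_j\varphi_j$ define an admissible $v$ for small $\epsilon$. The functional $E-\sum\mu_jN_j$ is stationary at $u$, so

$$
E[v]-E[u]=\epsilon^2\langle\varphi,L_+\varphi\rangle+o(\epsilon^2).
$$

Let a dot denote $\partial_\epsilon$ at $\epsilon=0$. Differentiating Eq. (5) gives $\dot\sigma=M/x=:\eta$, and hence

$$
\dot\alpha=\eta'/n',\qquad\dot\beta=\eta/n,\qquad\dot\gamma=\dot\alpha-x\dot\alpha' .
$$

Pointwise, $\alpha^{-2}+2\alpha-3=3\epsilon^2\dot\alpha^2+o(\epsilon^2)$ and $D=\frac12\epsilon^2Q+o(\epsilon^2)$, with

$$
Q=(2\dot\alpha-\dot\beta)^2+(2\dot\alpha-\dot\gamma)^2+(2\dot\alpha-\dot\beta-\dot\gamma)^2 .
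$$

Dividing Eq. (7) by $\epsilon^2$ and applying Fatou's lemma,

$$
\langle\varphi,L_+\varphi\rangle\ge\sum_j\int_0^\infty\Big[\tau_jQ_j+\Omega^2\frac{x^3\eta_j'^2}{|n_j'|}\Big]dx .
$$

Since $\eta=n\dot\beta$, we have $\eta'^2/|n'|=n^2\dot\beta'^2/|n'|-(n\dot\beta^2)'$. Multiplying by $x^3$ and integrating,

$$
\int_0^\infty\frac{x^3\eta'^2}{|n'|}\ge3\int_0^\infty x^2n\dot\beta^2=3\int_0^\infty\frac{M^2}{n}.
$$

Therefore

$$
2\langle\varphi,L_+\varphi\rangle\ge3\Omega^2I[\varphi]+2\sum_j\int_0^\infty\tau_jQ_j . \tag{12}
$$

Such test functions are dense among even number-conserving functions. Convergence in $H$ implies local $H^2$ convergence of $M_j$, so Fatou's lemma along a subsequence extends Eq. (12) to all of them. Finally, $Q=0$ forces $\dot\alpha=\dot\beta=\dot\gamma=0$. The last term in Eq. (12) thus vanishes only if $M=0$, that is, $\varphi=0$.

(ii) Put $h=-u'$, which is positive for $x>0$. Differentiating Eq. (4) gives $L_+h=\Omega^2xu$. Write $\varphi_j=h_j\zeta_j$, first with $\zeta_j$ smooth and compactly supported in $(0,\infty)$. Then

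$$
\tfrac12\langle\varphi,L_+\varphi\rangle=\int_0^\infty\Big[\sum_j\Big(\tfrac12h_j^2\zeta_j'^2+\Omega^2\frac{xu_j\varphi_j^2}{h_j}\Big)+2\sum_{j<k}|F_{jk}|u_ju_kh_jh_k(\zeta_j-\zeta_k)^2\Big]dx .
$$

By density and Fatou's lemma, this holds with "$\ge$" for every odd $\varphi\in H$. The Cauchy-Schwarz inequality gives

$$
M_j(x)^2\le n_j(x)\int_x^\infty\frac{2u_j\varphi_j^2}{h_j},\qquad\text{hence}\qquad I[\varphi]\le4\sum_j\int_0^\infty\frac{xu_j\varphi_j^2}{h_j}.
$$

This proves the inequality. Equality requires all $\zeta_j$ to equal the same constant. ∎

**Theorem 2.** *The BdG spectrum of $u$ is real, and its only number-conserving zero modes are those generated by the symmetries. If $\Omega>0$, every nonzero frequency satisfies $|\omega|\ge\Omega$, with equality only for the dipole mode $\varphi\propto u'$. Every even mode of nonzero frequency satisfies $|\omega|>\sqrt3\,\Omega$.*

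*Proof.* For $\Omega>0$ the linearized operator has compact resolvent. For $\Omega=0$ its potentials decay, so by Weyl's theorem the essential spectrum consists of the real frequencies $|\omega|\ge\min_j|\mu_j|$. It remains to consider eigenvalues.

If $\omega\ne0$, then $L_-\chi=-i\omega\varphi$ and $L_+\varphi=i\omega\chi$. Hence $\varphi$ is nonzero and number conserving, and $L_-L_+\varphi=\omega^2\varphi$. By Eq. (11),

$$
\omega^2=\frac{2\langle\varphi,L_+\varphi\rangle}{I[\varphi]} . \tag{13}
$$

Proposition 2 now shows that $\omega$ is real and gives both bounds.

For $\omega=0$ we have $L_-\chi=0$ and $L_+\varphi=0$. If $\varphi$ is number conserving, Proposition 2 leaves only $\varphi=0$, or $\varphi\propto u'$ when $\Omega=0$. The dipole mode, familiar from Kohn's theorem [14], is present because $L_+u'=-\Omega^2xu$ and $L_-(xu)=-u'$. ∎

Proposition 2 also excludes folds and bifurcations as the atom numbers vary. On even functions, the Jacobian of Eq. (4) augmented by the number constraints is Fredholm of index zero. A kernel element consists of a number-conserving $\varphi$ and real numbers $m_j$ with $(L_+\varphi)_j=m_ju_j$. Then $\langle\varphi,L_+\varphi\rangle=0$, so $\varphi=0$ and $m=0$.

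The implicit function theorem thus gives a unique nearby even solution. This solution is positive, because each component remains the lowest eigenfunction of a slightly perturbed Schrödinger operator. Hence $(u,\mu)$ is a $C^1$ function of $(N_1,\dots,N_K)$.

## IV. Collective dynamics of the droplets

### A. Stability at all times

Since $f$ is $C^1$ and $H\subset L^\infty$, Eq. (1) is locally well posed in $H$ and conserves $E$ and each $N_j$ [15]. Equation (C1) makes all solutions global. Let $d(\psi)$ be the distance in $H$ from $\psi$ to the orbit of $u$ under the symmetries.

**Theorem 3.** *There are $\epsilon_0,C>0$, depending on $u$, such that $d(\Psi(0))<\epsilon_0$ implies $d(\Psi(t))\le C\,d(\Psi(0))$ for all $t\in\mathbb R$.*

The perturbation may break parity and may change the atom numbers.

*Proof.* We use the Lyapunov method of Ref. [16]. The functional

$$
\mathcal L[\psi]=E[\psi]-\sum_j\mu_j\|\psi_j\|_2^2+\Lambda\sum_j\big(\|\psi_j\|_2^2-N_j\big)^2
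$$

is conserved, invariant under the symmetries, and stationary at $u$. Its quadratic part is

$$
q_\Lambda=\langle\varphi,L_+\varphi\rangle+\langle\chi,L_-\chi\rangle+4\Lambda\sum_j\langle u_j,\varphi_j\rangle^2 .
$$

We claim that, for large $\Lambda$, $q_\Lambda$ is coercive in $H$ on the $L^2$-orthogonal complement of the symmetry directions. Otherwise there are unit vectors $(\varphi^m,\chi^m)$ in this complement with $q_m\le1/m$, where $m\to\infty$. A weak limit of a subsequence is then number conserving.

Each form $L_\pm$ is the sum of a coercive form and a weakly continuous one. The limit therefore satisfies $\langle\varphi,L_+\varphi\rangle+\langle\chi,L_-\chi\rangle\le0$, and it vanishes by Proposition 2. But then the weakly continuous parts tend to zero, and the coercive parts contradict $q_m\le1/m$.

By the implicit function theorem, any $\psi$ near the orbit can be moved by a symmetry so that $\psi-u$ is small and lies in this complement. Taylor's formula gives

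$$
c\,d(\psi)^2\le\mathcal L[\psi]-\mathcal L[u]\le C\,d(\psi)^2
$$

near the orbit. Conservation of $\mathcal L$ and continuity in time complete the proof. ∎

### B. Breathing mode

For $\Omega>0$, let $\omega_B$ be the lowest positive frequency of an even mode.

**Theorem 4.** *For all atom numbers,*

$$
3<\frac{\omega_B^2}{\Omega^2}\le3+\frac{T+Z/8}{E_V}. \tag{14}
$$

*If $A$ is positive definite, the right side is at most $3+CN^{-1/3}$ for large $N$, with $C$ independent of the fractions $N_j/N$. In particular, the constant $\sqrt3$ in Theorem 2 is optimal.*

*Proof.* The lower bound is Theorem 2. Since $H$ embeds compactly in $L^2$, the quotient (13) attains its minimum over even number-conserving $\varphi$. Applying $L_-$ to the Euler-Lagrange equation of a minimizer shows that it is a BdG mode. The minimum is therefore $\omega_B^2$.

As in the sum-rule approach [17], we test with the dilation $u_\ell=\ell^{-1/2}u(x/\ell)$, whose energy is

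$$
E(\ell)=T\ell^{-2}+E_{\rm MF}\,\ell^{-1}-Z\ell^{-1/2}+E_V\ell^2 .
$$

For $\varphi=\partial_\ell u_\ell|_{\ell=1}$ we have $M_j=-xn_j$, so $I[\varphi]=2E_V/\Omega^2$. Eliminating $E_{\rm MF}$ by means of $E'(1)=0$ gives

$$
2\langle\varphi,L_+\varphi\rangle=E''(1)=6E_V+2T+Z/4 .
$$

This proves Eq. (14). For positive definite $A$, Appendix D gives $T\le CN$, $Z\le CN^{4/3}$ and $E_V\ge cN^{5/3}$, which yields the last assertion. ∎

The value $\sqrt3\,\Omega$ is the known Thomas-Fermi breathing frequency of a single 1D condensate [17]. Theorem 4 shows that an imbalanced droplet approaches it from above, as was observed numerically in Ref. [5].

## V. Summary and perspectives

For the eGPEs (1)–(3), the atom numbers determine the nodeless state completely. This state is the ground state, varies continuously differentiably with the atom numbers, and is stable for all times. The stability found numerically in Ref. [5] therefore holds at every imbalance, attraction and trap frequency, and it extends to any number of components with the complete LHY energy. In a trap, no even excitation, of density or spin character, lies at or below $\sqrt3\,\Omega$.

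These are statements about the eGPEs. In particular, the binding of an arbitrary majority excess in free space uses the attractive LHY term down to vanishing density, where it no longer approximates the many-body problem. We have not treated unequal masses, states with nodes, or repulsive intercomponent couplings that violate Eq. (3). The last case requires a different argument, because Eq. (10) relies on Lemma 1(a).

## Appendix A: Properties of the LHY energy

If all $n_j>0$, then $S$ is positive definite and $\Phi$ is smooth. On the closed orthant,

$$
\Phi_j=\frac1\pi\,p_j\cdot S^{1/2}p_j .
$$

This is continuous and homogeneous of degree $1/2$. It vanishes only if $p_j\cdot Sp_j=\sum_kn_k(p_j\cdot p_k)^2=0$, that is, only at $n=0$. This gives the bounds on $\Phi_j$, and Euler's identity gives the sum in (c).

With $R_t=(t^2+S)^{-1}$, we have $S^{1/2}=\frac2\pi\int_0^\infty(1-t^2R_t)\,dt$. Hence

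$$
\Phi_{jk}=\frac2{\pi^2}\int_0^\infty t^2\,(p_j\cdot R_tp_k)^2\,dt .
$$

This is positive because $t^2p_j\cdot R_tp_k\to p_j\cdot p_k\neq0$ as $t\to\infty$, which proves (a).

For $\nu\in\mathbb R^K$ and $Y=\sum_k\nu_kp_kp_k^T$, the second derivative of $\Phi_j$ along $\nu$ is

$$
-\frac4{\pi^2}\int_0^\infty t^2\,(YR_tp_j)\cdot R_t(YR_tp_j)\,dt\le0 ,
$$

which proves (b).

From $S\ge n_jp_jp_j^T$ we get $p_j\cdot R_tp_j\le|p_j|^2/(t^2+n_j|p_j|^2)$, so $\Phi_{jj}\le|p_j|^3/(2\pi\sqrt{n_j})$. The Cauchy-Schwarz inequality gives $\Phi_{jk}^2\le\Phi_{jj}\Phi_{kk}$, completing (c).

By dominated convergence, $\Phi_{jk}$ is continuous wherever $n_jn_k>0$. Moreover, $|\psi_j\psi_k|\Phi_{jk}\le C|\psi_j\psi_k|^{1/2}$. Thus $Df$ extends continuously to all $\psi$ and vanishes at $0$. Since $H\subset L^2\cap L^\infty$, $E$ is $C^2$.

## Appendix B: Proof of Lemma 2

*Chemical potentials.* Let $\Omega=0$. By Lemma 1(c), $F_j(n)<0$ for small $n\neq0$. If $\mu_j\ge0$, then $u_j$ is positive and concave for large $x$, which contradicts $u_j\to0$. Thus $\mu_j<0$. For every $\Omega\ge0$, it follows that $V-\mu_j$ is bounded below by a positive constant at large $|x|$.

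*Symmetry.* We use moving planes for cooperative systems [18]. On $x>\lambda$ put

$$
u^\lambda(x)=u(2\lambda-x),\qquad w=u^\lambda-u,\qquad z_j=\max(-w_j,0),
$$

and restrict to $\lambda\ge0$ if $\Omega>0$. Then $V(x)\ge V(2\lambda-x)$. Where $z_j>0$, Lemma 1(a) gives $f_j(u^\lambda)\le f_j(u-z)$, and therefore

$$
-\tfrac12z_j''+(V-\mu_j)z_j+f_j(u)-f_j(u-z)\le0 .
$$

Multiply by $z_j$, sum and integrate. Since $0\le u-z\le u$ and $Df(0)=0$, there are $R$ and $C$ independent of $\lambda$ such that

$$
\|z\|_{H^1}^2\le C\int_{|x|<R}|z|^2\le C\,\big|\{z\ne0\}\cap[-R,R]\big|\;\|z\|_{H^1}^2 . \tag{B1}
$$

Thus $w\ge0$ for $\lambda\ge R$. Whenever $w\ge0$,

$$
-\tfrac12w_j''+(V-\mu_j+c_{jj})w_j=[V(x)-V(2\lambda-x)]u_j^\lambda+\sum_{k\ne j}|c_{jk}|w_k\ge0,
$$

where $c_{jk}=\int_0^1\partial_kf_j(u+tw)\,dt$ is negative for $j\ne k$. By the strong maximum principle, either all $w_j>0$ on $(\lambda,\infty)$ or $w\equiv0$. The second case is impossible if $\Omega>0$ and $\lambda>0$. In the first case, the set in Eq. (B1) has small measure for slightly smaller $\lambda$, so $w\ge0$ persists.

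For $\Omega>0$ we therefore reach $\lambda=0$, and the same argument from the left gives evenness. For $\Omega=0$ the process must stop, since $u_j$ cannot be nonincreasing on all of $\mathbb R$. It stops at a center of symmetry, which we take as the origin. In both cases $h=-u'\ge0$ for $x>0$.

The equation $L_+h=\Omega^2xu$ has negative off-diagonal coefficients. The strong maximum principle and Hopf's lemma then give $h_j>0$ for $x>0$ and $h_j'(0)>0$.

*Tails.* For large $x$ we have $\kappa\le W_j\le Cx^2$ with $\kappa>0$, and $b_j'=b_j^2-W_j$. If $b_j<\sqrt\kappa$ at such a point, then $b_j$ would later become negative. If $b_j(x_0)>C'x_0$ with $C'$ large, then $b_j'\ge b_j^2/2$ would force blow-up before $x_0+1$. Both are impossible, so $c\le b_j\le Cx$ for $x\ge1$. ∎

## Appendix C: Existence of the ground state

At fixed atom numbers, the inequality $\|\psi_j\|_\infty^2\le\|\psi_j\|_2\|\psi_j'\|_2$ gives

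$$
E\ge T+E_V-C(1+T^{1/2}). \tag{C1}
$$

Let $e(\Omega)$ be the infimum of $E$. If $\psi$ is a minimizer, so is $(|\psi_j|)_j$. The latter solves Eq. (4) and is positive by uniqueness for ordinary differential equations. Every minimizer is therefore nodeless. For $\Omega>0$, Eq. (C1) and the compact embedding of $H$ in $L^2\cap L^4$ give a positive minimizer $u^\Omega$.

For $\Omega=0$, a wide dilation of any state has negative energy, because the term $-Z\ell^{-1/2}$ dominates. Hence $e(0)<0$. Compactly supported trial states show that $e(\Omega)\to e(0)$ as $\Omega\to0$.

The $u^\Omega$ are bounded in $H^1$, and Lemma 2 gives $n_j^\Omega\le N_j/(2|x|)$. A subsequence thus converges uniformly to some $u$. By dominated convergence, $\int F(n^\Omega)\to\int F(n)$. Consequently, the free-space energy of $u$ is at most $e(0)$, and $u\ne0$.

The number $\mu_j^\Omega$ is the lowest eigenvalue of $-\frac12\partial_x^2+V+F_j(n^\Omega)$. Along a further subsequence it converges to some

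$$
\mu_j\le\inf\operatorname{spec}\big(-\tfrac12\partial_x^2+F_j(n)\big).
$$

We claim that $\mu_j<0$. If $u_j\not\equiv0$, then $u_j$ is positive and solves the limiting equation, and the first paragraph of Appendix B applies. If $u_j\equiv0$, then $F_j(n)=\sum_{k\ne j}A_{jk}n_k-\Phi_j(n)$ is nonpositive and not identically zero. Such a potential always binds in 1D, so again $\mu_j<0$.

It follows that $V+F_j(n^\Omega)-\mu_j^\Omega\ge c$ outside a fixed interval. By comparison, the $u_j^\Omega$ decay exponentially, uniformly in $\Omega$. No atoms are lost in the limit, and $u$ is the required minimizer.

## Appendix D: Large atom numbers

Let $\Omega>0$, let $A$ be positive definite, and let $N$ be large. The constants below do not depend on $N_j/N$.

A common Gaussian profile of width $N^{1/3}$ gives $E[u]\le CN^{5/3}$. Moreover, $E_{\rm MF}\ge c\int n_t^2$ and $Z\le C(N\int n_t^2)^{1/2}$. Therefore

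$$
\int n_t^2\le CN^{5/3},\qquad E_V\le CN^{5/3},\qquad Z\le CN^{4/3}.
$$

By the second bound, at least half of the atoms lie in $|x|\le CN^{1/3}$, so $n_t(0)\ge cN^{2/3}$. By the first bound and the Cauchy-Schwarz inequality, at most half lie in $|x|\le cN^{1/3}$. Hence $E_V\ge cN^{5/3}$.

For the kinetic energy, $L_+u'=-\Omega^2xu$ gives

$$
\Omega^2N=2\langle u',L_+u'\rangle=\sum_j\int n_jb_j'^2+\sum_{j,k}\int F_{jk}n_j'n_k' .
$$

Let $a_0>0$ be the smallest eigenvalue of $A$. By Lemma 1(c),

$$
\sum_{j,k}\Phi_{jk}n_j'n_k'\le C\sum_j\frac{n_j'^2}{\sqrt{n_j}}\le a_0\sum_jn_j'^2+C\sum_j\frac{n_j'^2}{n_j}.
$$

Thus $\sum_j\int n_jb_j'^2\le\Omega^2N+CT$. Integration by parts gives $4T=\sum_j\int n_jb_j'$. The Cauchy-Schwarz inequality then yields $16T^2\le N(\Omega^2N+CT)$, and so $T\le CN$.
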